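\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of the systolic inequality for $\mathbb{S}^1$-invariant contact forms in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
On a Seifert bundle with non-zero Euler number, a theorem of Vialaret bounds the shortest Reeb period of an invariant contact form in terms of its volume. We give a short elementary proof of this theorem. The argument lowers the constant from $225$ to $12$, and also yields a systolic inequality when the Euler number is zero.
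\end{abstract}

\section{Introduction}

\subsection{Systolic inequalities and symmetry}

Let $\alpha$ be a \textbf{contact form} on a closed connected three-manifold $M$, so that $\alpha\wedge\dd\alpha$ vanishes nowhere. Its \textbf{Reeb vector field} $R$ is determined by $\alpha(R)=1$ and $\iota_R\dd\alpha=0$. The \textbf{systole} $\sys(\alpha)$ is the infimum of the periods of the closed orbits of $R$, and the \textbf{contact volume} is $\vol(\alpha)=\int_M|\alpha\wedge\dd\alpha|$. A \textbf{systolic inequality} is an upper bound for the ratio $\sys(\alpha)^2/\vol(\alpha)$ over a class of contact forms.

The study of this ratio was initiated in \cite{APB}. It is unbounded among the forms defining any given contact structure on $M$ \cite{ABHS18,ABHS19}, and requiring the Reeb flow to be Bott-integrable does not restore a bound \cite{GHS26}. A circle symmetry is more restrictive. Sharp inequalities are known for spheres of revolution \cite{ABHS21}, and for invariant tight contact forms on non-trivial circle bundles over $\mathbb{S}^2$ \cite{V1}. This note is about the general inequality proved by Vialaret in \cite{V2}.

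\subsection{Invariant contact forms and the main result}

A \textbf{Seifert bundle} is here a closed connected oriented three-manifold $M$ with an effective action of $\mathbb{S}^1=\mathbb{R}/\mathbb{Z}$ without fixed points. The action is free outside finitely many \textbf{singular} orbits. Such a bundle is described by a genus $g$ and pairs of coprime integers $(p_i,q_i)_{1\le i\le L}$, and its \textbf{Euler number} is $e=-\sum_i q_i/p_i$.

Let $X$ be the generator of the action. A contact form $\alpha$ is \textbf{invariant} if $\mathcal L_X\alpha=0$, and its \textbf{moment map} is then $K=\alpha(X)$. The set $K^{-1}(0)$ is the union of the Legendrian orbits of the action.

\begin{thm}\label{thm:main}
Let $\alpha$ be an invariant contact form on a Seifert bundle with Euler number $e$.
\begin{enumerate}[label=(\roman*)]
\item If $K$ has no zero, then $e\neq0$ and $\sys(\alpha)^2\le\frac{1}{|e|}\vol(\alpha)$.
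\item If $K$ has a zero, then $\sys(\alpha)^2\le 12\vol(\alpha)$.
\end{enumerate}
In particular, whenever $e\ne0$,
\begin{equation}\label{eq:main}
\sys(\alpha)^2\le 12\max\left(1,\frac1{|e|}\right)\vol(\alpha).
\end{equation}
\end{thm}

Inequality (\ref{eq:main}), with $225$ in place of $12$, is Theorem 1.1 of \cite{V2}. Part (i) is the easy case there as well, and we repeat its known proof. Our contribution is part (ii).

\begin{remark}
We do not claim that $12$ is optimal. On the other hand, no bound independent of $e$ can hold in (i). Take $(p_1,p_2,p_3)=(2n-1,2n,2n+1)$. These integers are pairwise coprime, so the $q_i$ can be chosen with $e=-1/(p_1p_2p_3)$. Since $e<0$, there is an invariant contact structure transverse to the orbits \cite[Proposition 3.1]{LM}, hence an invariant contact form with $K=1$ and $R=X$. Its systole is $1/p_3$, and its volume is $|e|$ by (\ref{eq:euler}) below. The ratio $p_1p_2/p_3$ tends to infinity with $n$.
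\end{remark}

The case $e=0$ is left open in \cite[Remark 1.2]{V2}. By (i), the moment map must then vanish somewhere, so that (ii) applies.

\begin{coro}
Every invariant contact form on a Seifert bundle with Euler number zero, for instance on $\mathbb{S}^1\times\mathbb{S}^2$, satisfies $\sys(\alpha)^2\le12\vol(\alpha)$.
\end{coro}

\subsection{A sketch of proof}

Suppose that $K$ vanishes somewhere and that $\sys(\alpha)>1$. A component of $K^{-1}(0)$ belongs to a maximal family of invariant tori $T_k\subset K^{-1}(k)$. The Reeb flow on these tori is described by one function $J(k)$, and they fill a volume $\int(J-kJ')\,\dd k$. The function $J$ is the potential of \cite{V1,V2}, which builds on \cite{ABHS21}. We obtain it as an action variable in the sense of Liouville and Arnold \cite[\S\S49--50]{Arnold}; see \cite{GHS24,GHS26} for such families of tori in Reeb dynamics.

The proof in \cite{V2} uses the potentials on $[-1,1]$. It shows that a small volume forces them to be $\mathcal C^1$-close to linear maps. This contradicts a formula for the Euler number, which is derived from a decomposition of $\alpha$ adapted to a surgery description of $M$.

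We use neither the $\mathcal C^1$ estimate, nor the decomposition, nor this formula. Instead we follow the tori until they approach a critical point of $K$, and consider the integrals $qJ(k)+pk$ of $\alpha$ over their homology classes, for $q\geq0$. The critical values of these functions are Reeb periods. If one of them increases and stays bounded up to the end of the family, then its limit is a Reeb period too. Hence a function which starts below $1$ has to climb to $1$, on one side or the other.

The mediant construction of Farey fractions \cite[Chapter III]{HW} then provides a basis of two such functions, which climb on opposite sides and whose sum is at least $\frac12$ at $k=0$. Their Wronskian is the volume density $J-kJ'$, and one integration on each side gives a volume of at least $\frac1{12}$. For an earlier use of lattice geometry in contact systolic inequalities, in a convex setting, see \cite{ABT}.

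\section{Invariant contact forms on Seifert bundles}

Fix an invariant contact form $\alpha$, with Reeb flow $\phi^t$. This flow commutes with the circle action, so that
\[
\Phi^{(t,s)}(x)=s\cdot\phi^t(x)
\]
defines an action of $\mathbb{R}^2$ on $M$. By Cartan's formula,
\begin{equation}\label{eq:dK}
\dd K=-\iota_X\dd\alpha .
\end{equation}
Thus $\dd K(R)=\dd K(X)=0$, and $\Phi$ preserves both $K$ and its set $\mathcal C$ of critical points.

\begin{lemma}\label{lemma:critical}
The vectors $R$ and $X$ are linearly dependent exactly on $\mathcal C$. For $x\in\mathcal C$, we have
\begin{equation}\label{eq:critical}
\Phi^{(t,s)}(x)=\phi^{t+sK(x)}(x).
\end{equation}
Moreover $K(x)\neq0$, and $|K(x)|\ge\sys(\alpha)$.
\end{lemma}

\begin{proof}
The kernel of $\dd\alpha$ is spanned by $R$, so the first claim follows from (\ref{eq:dK}). Applying $\alpha$ shows that $X=KR$ on $\mathcal C$. This gives (\ref{eq:critical}), and also $K(x)\ne0$ since $X$ has no zero. Taking $(t,s)=(0,1)$, we find $\phi^{K(x)}(x)=x$.
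\end{proof}

The Euler number enters the proof only through its classical expression as a curvature integral: every invariant one-form $\sigma$ with $\sigma(X)=1$ satisfies
\begin{equation}\label{eq:euler}
\int_M\sigma\wedge\dd\sigma=-e,
\end{equation}
see \cite[Proposition 6.1 and Corollary 6.3]{Geiges}. The next argument is that of \cite[Proposition 2.4]{V2}, where it is credited to Hutchings in the case of circle bundles.

\begin{prop}\label{prop:transverse}
If $K$ has no zero, then $e\neq0$ and $\vol(\alpha)\ge|e|\sys(\alpha)^2$.
\end{prop}

\begin{proof}
Put $\sigma=\alpha/K$, so that $\alpha\wedge\dd\alpha=K^2\,\sigma\wedge\dd\sigma$. The form $\sigma\wedge\dd\sigma$ vanishes nowhere, and (\ref{eq:euler}) gives $\int_M|\sigma\wedge\dd\sigma|=|e|>0$. The minimum of $|K|$ is attained on $\mathcal C$, so $|K|\ge\sys(\alpha)$ everywhere by Lemma \ref{lemma:critical}. The inequality follows by integration.
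\end{proof}

\section{Invariant tori and their potential}\label{sec:tori}

In this section we assume that $K$ has a zero. We construct the potential, and derive the two constraints that the systole imposes on it.

\subsection{A maximal family of invariant tori}

By Lemma \ref{lemma:critical}, zero is a regular value of $K$. Let $T_0$ be a component of $K^{-1}(0)$. Choose a vector field $Y$ on $M\setminus\mathcal C$ with $\dd K(Y)=1$, for instance $\nabla K/|\nabla K|^2$, and let $\psi^k$ be its flow. By (\ref{eq:dK}),
\begin{equation}\label{eq:Y}
\dd\alpha(Y,X)=1 .
\end{equation}
The times $k$ for which $\psi^k$ is defined on all of $T_0$ form an open interval $I=(k_-,k_+)$ containing $0$. For $k\in I$, the closed connected surface $T_k=\psi^k(T_0)$ lies in $K^{-1}(k)\setminus\mathcal C$. In particular $I$ is bounded, and the flow identifies $I\times T_0$ with the open set $U=\bigcup_{k\in I}T_k$.

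\begin{lemma}\label{lemma:end}
There are $k_n\to k_+$ and points $x_n\in T_{k_n}$ converging to a point of $\mathcal C$. The same holds at $k_-$.
\end{lemma}

\begin{proof}
Otherwise the $T_k$ with $0\le k<k_+$ stay in a compact subset of $M\setminus\mathcal C$. The flow of $Y$ exists for a uniform positive time on such a set, which contradicts the definition of $k_+$. The argument at $k_-$ is the same.
\end{proof}

The fields $R$ and $X$ are tangent to $T_k$ and independent there. The orbits of $\Phi$ in $T_k$ are therefore open, and by connectedness there is only one. Thus $T_k$ is a torus $\mathbb{R}^2/\Lambda_k$, where
\[
\Lambda_k=\{(t,s)\in\mathbb{R}^2 : \Phi^{(t,s)}=\mathrm{id}\text{ on }T_k\}
\]
is a lattice. We identify $\Lambda_k$ with $H_1(T_k;\mathbb{Z})=H_1(U;\mathbb{Z})$ by sending $(t,s)$ to the class of the loop $u\mapsto\Phi^{(ut,us)}(x)$, $u\in[0,1]$, for any $x\in T_k$.

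\subsection{The potential}

\begin{lemma}\label{lemma:potential}
There is a smooth function $J\colon I\to\mathbb{R}$, called the \textbf{potential}, such that $\tau(k)=J(k)-kJ'(k)$ is positive and the vectors $(\tau(k),J'(k))$ and $(0,1)$ form a basis of $\Lambda_k$ for every $k\in I$. Moreover,
\[
\vol(\alpha)\ge\int_I\tau(k)\,\dd k .
\]
\end{lemma}

\begin{proof}
The vector $(0,1)\in\Lambda_k$ corresponds to the class $f\in H_1(U;\mathbb{Z})$ of the loops $u\mapsto u\cdot x$, which does not depend on $k$. This class is primitive, because $T_0$ contains a non-singular orbit. Complete it to a basis $(h,f)$, and let $(\tau(k),\theta(k))\in\Lambda_k$ correspond to $h$. Then $\tau(k)\neq0$.

For a smooth loop $\gamma$ in $T_0$ of class $h$, define the smooth function
\[
J(k)=\int_{\psi^k\circ\gamma}\alpha .
\]
It does not depend on $\gamma$: since $R$ is tangent to $T_k$, the restriction of $\alpha$ to $T_k$ is closed. For a fixed $k$, we may therefore choose $\gamma$ so that $\psi^k\circ\gamma$ is parametrized by $[0,1]$ with velocity $\tau(k)R+\theta(k)X$. Using Cartan's formula and (\ref{eq:Y}), we obtain
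\[
J(k)=\tau(k)+k\theta(k),\qquad J'(k)=\int_{\psi^k\circ\gamma}\iota_Y\dd\alpha=\theta(k).
\]
Hence $\tau=J-kJ'$. This function is continuous and has no zero, so it is positive after possibly replacing $h$ by $-h$.

Finally, $\dd K(Y)=1$ and $(\alpha\wedge\dd\alpha)(R,Y,X)=1$. By Fubini's theorem, the volume of $U$ is the integral over $I$ of the area of $\mathbb{R}^2/\Lambda_k$, and this area is $\tau(k)$.
\end{proof}

An \textbf{action function} of $J$ is a function of the form
\[
A(k)=qJ(k)+pk,\qquad (p,q)\in\mathbb{Z}^2\setminus\{(0,0)\},\quad q\ge0 .
\]
Note that $A(0)=q\tau(0)\ge0$.

\begin{prop}\label{prop:actions}
If $\sys(\alpha)>1$, then every action function $A$ has the following properties.
\begin{enumerate}[label=$(C_{\arabic*})$]
\item\label{C1} All critical values of $A$ are larger than $1$.
\item\label{C2} If $A(0)<1$ and $A'(0)>0$, then $A(k)=1$ for some $k>0$ in $I$. If $A(0)<1$ and $A'(0)<0$, then $A(k)=1$ for some $k<0$ in $I$.
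\end{enumerate}
\end{prop}

\begin{proof}
Set $t(k)=q\tau(k)\geq0$ and $s(k)=A'(k)=qJ'(k)+p$. By Lemma \ref{lemma:potential},
\begin{equation}\label{eq:ts}
(t(k),s(k))\in\Lambda_k\setminus\{0\}\qquad\text{and}\qquad t(k)+ks(k)=A(k).
\end{equation}
If $s(k)=0$, then $A(k)=t(k)>0$ is a period of the Reeb orbits in $T_k$. This proves \ref{C1}.

Suppose now that $A'(0)>0$ and that $A<1$ on $[0,k_+)$. By \ref{C1}, $s=A'$ stays positive on this interval. Hence $A$ increases from $A(0)\geq0$ to a limit $\ell\in(0,1]$. Since $t$ and $s$ are non-negative and $t+ks<1$, both remain bounded as $k\to k_+$.

Take $x_n\in T_{k_n}$ converging to $x\in\mathcal C$ as in Lemma \ref{lemma:end}. Along a subsequence, $(t(k_n),s(k_n))$ has a limit $(t_*,s_*)$. Passing to the limit in (\ref{eq:ts}) gives
\[
\Phi^{(t_*,s_*)}(x)=x\qquad\text{and}\qquad t_*+s_*K(x)=\ell .
\]
By (\ref{eq:critical}), $\phi^\ell(x)=x$, contradicting $\sys(\alpha)>1$. This proves the first half of \ref{C2}. The second half is proved in the same way on $(k_-,0]$, where $s<0$ and again $ks\ge0$.
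\end{proof}

\section{A lower bound on the volume of a potential}

This section is one-variable calculus. Let $J$ be a smooth function on an open interval $I\ni0$, such that $\tau=J-kJ'$ is positive and all action functions of $J$ satisfy \ref{C1} and \ref{C2}. We first estimate the integral of $\tau$ on one side of $0$.

\begin{lemma}\label{lemma:one_side}
Let $A,B$ be action functions with $|AB'-A'B|=\tau$ and $A(0)+B(0)\ge\frac12$. If $b\in I$ satisfies $B(b)=1$ and $A(b)<\frac12$, then
\[
\left|\int_0^b\tau(k)\,\dd k\right|\ge\frac14\left(\frac23-\frac{B(0)}{A(0)+B(0)}\right).
\]
\end{lemma}

\begin{proof}
Let $n$ be the integer for which $Z=A+nB$ satisfies $\frac12\le Z(b)<\frac32$. Since $A(b)<\frac12$, we have $n\ge1$. Thus $Z$ is an action function, and $Z(0)\ge A(0)+B(0)\ge\frac12$. By \ref{C1}, $Z$ has no local minimum with value below $\frac12$, so $Z\ge\frac12$ between $0$ and $b$. On this interval,
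\[
\tau=|ZB'-Z'B|=Z^2\left|\left(\frac BZ\right)'\right|\ge\frac14\left|\left(\frac BZ\right)'\right| .
\]
It remains to integrate, using $\frac{B(b)}{Z(b)}>\frac23$ and $\frac{B(0)}{Z(0)}\le\frac{B(0)}{A(0)+B(0)}$.
\end{proof}

\begin{prop}\label{prop:bound}
We have $\int_I\tau(k)\,\dd k\ge\frac1{12}$.
\end{prop}

\begin{proof}
Assume first that $J(0)\ge\frac12$. Condition \ref{C2} for $B(k)=k$ shows that $1\in I$. Apply Lemma \ref{lemma:one_side} with this $B$, with $b=1$, and with $A(k)=J(k)+pk$ for a sufficiently negative integer $p$. It gives $\int_0^1\tau\,\dd k\ge\frac16$.

Assume now that $J(0)<\frac12$, and recall that $J(0)=\tau(0)>0$. Call a pair $(A,B)$ of action functions \textbf{admissible} if
\[
AB'-A'B=\tau,\qquad A(0),B(0)\in\left(0,\tfrac12\right),\qquad A'(0)<0<B'(0).
\]
By \ref{C1}, $J'(0)$ is not an integer, so the pair $(J+pk,\,J+(p+1)k)$ with $p=\lfloor-J'(0)\rfloor$ is admissible. For any admissible pair, $A(0)+B(0)$ is an integer multiple of $J(0)$ in $(0,1)$. We can therefore choose one for which this sum is largest. Then
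\[
A(0)+B(0)\ge\tfrac12 .
\]
Indeed, otherwise $(A+B)'(0)\ne0$ by \ref{C1}, and one of the pairs $(A+B,B)$ and $(A,A+B)$ would be admissible with a larger sum.

By \ref{C2}, there are $a<0<b$ in $I$ with $A(a)=B(b)=1$. By \ref{C1}, $A$ keeps decreasing to the right of $0$, so that $A(b)<A(0)<\frac12$. Likewise $B(a)<B(0)<\frac12$. We apply Lemma \ref{lemma:one_side} to $(A,B,b)$ and to $(B,A,a)$, and add the results:
\[
\int_a^b\tau(k)\,\dd k\ge\frac14\left(\frac23-\frac{B(0)}{A(0)+B(0)}\right)+\frac14\left(\frac23-\frac{A(0)}{A(0)+B(0)}\right)=\frac1{12}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
Part (i) is Proposition \ref{prop:transverse}. For (ii), take any $\lambda>1/\sys(\alpha)$. The invariant contact form $\lambda\alpha$ has systole larger than $1$, and its moment map has a zero. By Proposition \ref{prop:actions}, the action functions of its potential satisfy \ref{C1} and \ref{C2}. Lemma \ref{lemma:potential} and Proposition \ref{prop:bound} then give
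\[
\lambda^2\vol(\alpha)=\vol(\lambda\alpha)\ge\frac1{12}.
\]
Letting $\lambda$ decrease to $1/\sys(\alpha)$ proves (ii). Inequality (\ref{eq:main}) follows from (i) and (ii).
\end{proof}

\end{document}
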